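\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bx}{{\bf x}}
\newcommand{\br}{{\bf r}}
\newcommand{\bP}{{\bf P}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1.---}}}

\begin{document}
\title{Mobile Rydberg impurity in a Fermi gas: Exact blockade exponents and spectral compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical spectra of an infinitely heavy Rydberg impurity in a Fermi gas show suppressed molecular lines and a narrowed envelope. We prove that both effects persist for every impurity mass, with recoil treated exactly. At low density, the weight of a stable molecule holding $N$ fermions is $Ck_F^{\gamma_N}$ to leading order, with $\gamma_N=3,8,13,18,25,\ldots$ and a closed formula for $C$. The exponents depend on neither the mass ratio nor $T/T_F$. At every density the spectral variance is independent of the mass and smaller than in a condensate, and for deep potentials the comparison extends to all convex averages. At high density and zero temperature, the line converges to an explicit, mass-independent, non-Gaussian shape with a Fermi edge.
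\end{abstract}
\maketitle

\section{Introduction}

Shell models place particles in orbitals around a fixed center. In a real bound complex the center recoils. Each particle then disturbs the motion of all the others, and individual angular momenta are no longer conserved. It is therefore natural to ask which consequences of shell structure follow from quantum statistics alone.

Rydberg impurities offer a clean setting for this question. A Rydberg electron binds nearby atoms into molecules \cite{Greene}, which in a Bose-Einstein condensate (BEC) produce a long series of absorption lines \cite{Schmidt16,Camargo}. Sous \emph{et al.} \cite{Sous} computed the spectrum in a Fermi gas. They found that the larger molecules are suppressed (rotational blockade) and that the spectrum is narrower than in a BEC (Fermi compression). Their spectra are numerical and refer to a static impurity at zero temperature. Both their method and their explanation require a fixed center, and they left the finite-mass problem open.

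Here we establish both effects for arbitrary mass and temperature, and determine their quantitative laws. There are three main results.

\emph{\textbf{1.\,Blockade law.---}} We obtain the leading low-density weight of the stable molecular lines, with a bound on all many-body corrections. The exponents show shell closures at $1,4,10,20,\ldots$ atoms, although a recoiling molecule has no orbitals. The trimer, tetramer and pentamer lines measure powers of the gas pressure.

\emph{\textbf{2.\,Compression at every density.---}} Recoil changes neither the mean nor the variance of the spectrum. In the limit of a deep potential, both wings are suppressed relative to a BEC in the sense of convex order.

\emph{\textbf{3.\,Line shape in a dense gas.---}} At zero temperature the width grows with the density $\rho$ as $\rho^{1/3}$, compared with $\rho^{1/2}$ in a BEC. We find the complete limiting line shape. It displays the Anderson orthogonality catastrophe (OC) even for a light impurity.

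Section~\ref{Model} defines the model, and Section~\ref{Method} reviews earlier approaches and sets up ours. Section~\ref{Main} presents the blockade and the compression. Section~\ref{OC} treats the dense gas, and Section~\ref{Conc} discusses experiments and limitations. The proofs are in the Appendices.

\section{A mobile Rydberg impurity in a Fermi sea}\label{Model}

The bath is an ideal, spin-polarized, three-dimensional Fermi gas with dispersion $\epsilon_\bk=k^2/2m$, Fermi-Dirac occupations $n_\bk$ and density $\rho=k_F^3/6\pi^2$. We set $\hbar=1$ and write $\int_\bk=\int d^3k/(2\pi)^3$.

\head{Interaction} An $s$-state Rydberg electron creates the potential $V(r)=(2\pi a_e/m_e)|\psi_e(r)|^2$, where $a_e$ is the electron-atom scattering length. We assume only that $V$ is real, spherically symmetric and not identically zero, with
\begin{equation}
|V(r)|\le Ce^{-cr},\qquad \nabla^2V\in L^2 .
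\end{equation}
This covers hydrogenic states, and quantum-defect states smoothed inside the ionic core. We write $V_0=\sup|V|$ and $V_q=\int d^3r\,Ve^{-i\bq\cdot\br}$.

\head{Hamiltonian} For an impurity of mass $0<M\le\infty$, position $\hat{\bf R}$ and momentum $\hat\bP$,
\begin{equation}
\hat H=\frac{\hat\bP^2}{2M}+\int_\bk\epsilon_\bk\hat c^\dagger_\bk\hat c_\bk+\int d^3r\,V(\br-\hat{\bf R})\,\hat c^\dagger(\br)\hat c(\br).
\end{equation}
The first two terms define $\hat H_0$. We treat two excitation schemes, labeled by $\eta$. In a mixture ($\eta=0$), the laser excites a foreign atom, which is uncorrelated with the bath and has momentum $\bP$. In a single-component gas ($\eta=1$), it excites one of the fermions and supplies the momentum $\bP$.

\section{Fermionic many-body dynamics with recoil}\label{Method}

Later studies of Rydberg impurities in Fermi gases have kept the impurity static \cite{Gievers,Yegovtsev}. The mass-gap model \cite{Chen} extends functional determinants to mobile impurities with contact interactions \cite{Ramos,Gong}, but omits the quartic part of the recoil energy. Measured dimer and trimer rates have been analyzed by assuming that they are proportional to two- and three-body correlation functions \cite{Whalen,Kanungo}. On the rigorous side, Jeblick \emph{et al.} showed that a dense two-dimensional Fermi gas barely disturbs an impurity \cite{Jeblick}. Hoang and Pickl derived a coherent-state approximation for a dense gas in a three-dimensional periodic box \cite{Hoang}. We keep the full recoil energy and work in infinite volume.

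\head{Absorption spectrum} The spectrum is $A(\omega)=2\,{\rm Re}\int_0^\infty dt\,e^{i\omega t}S(t)$, where $S(t)=\langle e^{i\hat H_0t}e^{-i\hat Ht}\rangle$ for a mixture. The weight in a frequency window $I$ is $W(I)=\int_IA\,d\omega/2\pi$.

\head{Particles and holes in the impurity frame} We combine the Lee-Low-Pines transformation \cite{LLP} with the Araki-Wyss representation \cite{AW},
\begin{equation}
\hat c_\bk=u_\bk\hat a_\bk+s_\bk\hat b^\dagger_\bk,\qquad u=\sqrt{1-n},\quad s=\sqrt n .
\end{equation}
The thermal gas becomes the vacuum $\Omega_0$ of the particles $\hat a$ and holes $\hat b$. With $\Omega_1=\rho^{-1/2}\int_\bk s_\bk\hat b^\dagger_\bk\Omega_0$, one has (Appendix~\ref{AppL})
\begin{equation}\label{L}
S(t)=\langle\Omega_\eta|e^{-i\hat Lt}|\Omega_\eta\rangle,\qquad
\hat L=\int_\bk\epsilon_\bk(\hat a^\dagger_\bk\hat a_\bk-\hat b^\dagger_\bk\hat b_\bk)+\frac{(\bP-\hat{\boldsymbol\Pi})^2-P^2}{2M}+\hat V .
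\end{equation}
Here $\hat{\boldsymbol\Pi}=\int_\bk\bk\,(\hat a^\dagger_\bk\hat a_\bk-\hat b^\dagger_\bk\hat b_\bk)$ and
\begin{equation}
\hat V=\bar\omega+\hat K^\dagger[uVs]+\hat K[uVs]+\hat N_a[uVu]-\hat N_b[sVs],\qquad \bar\omega=\rho\int d^3r\,V .
\end{equation}
For a one-body operator $\xi$ we have defined
\[
\hat K^\dagger[\xi]=\int_{\bp,\bk}\xi_{\bp\bk}\hat a^\dagger_\bp\hat b^\dagger_\bk,\qquad
\hat N_a[\xi]=\int_{\bp,\bk}\xi_{\bp\bk}\hat a^\dagger_\bp\hat a_\bk,\qquad
\hat N_b[\xi]=\int_{\bp,\bk}\xi_{\bp\bk}\hat b^\dagger_\bk\hat b_\bp .
\]
We take Eq.~\eqref{L} as the definition of the infinite system. Then $W$ is the spectral measure of the self-adjoint operator $\hat L$ in the state $\Omega_\eta$.

\section{Pauli blockade and Fermi compression at finite mass}\label{Main}

\subsection{Molecular lines at low densities}

The impurity and $N$ fermions in vacuum, at total momentum $\bP$, are described in relative coordinates $\bx_i$ by
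\begin{equation}\label{HN}
H_N=\sum_{i=1}^N\Big[\frac{p_i^2}{2m}+V(\bx_i)\Big]+\frac{(\bP-\sum_i\bp_i)^2-P^2}{2M}.
\end{equation}
It acts on antisymmetric functions. Let $\Sigma_N$ be its dissociation threshold, and let $\psi_\nu$ be its orthonormal bound states with energies $E_\nu<\Sigma_N$. These are the stable dimers ($N=1$), trimers ($N=2$), and so on.

Let $D_h$ be the lowest degree of a nonzero antisymmetric polynomial in $h$ vectors. Such a polynomial is a combination of determinants of $h$ distinct monomials, and there are $(d+1)(d+2)/2$ monomials of degree $d$. Thus $D_h$ is the sum of the first $h$ entries of $0,1,1,1,2,2,2,2,2,2,3,\ldots$. By the Cauchy-Binet formula, the Taylor series in $\bk$ of the $h\times h$ determinant $\det[e^{i\bk_i\cdot\bx_j}]$ starts with $i^{D_h}\Delta_h$, where
\begin{equation}\label{Delta}
\Delta_h(\bk,\bx)=\sum_{\{\beta\}}\frac{\det[\bk_i^{\beta_l}]\,\det[\bx_j^{\beta_l}]}{\beta_1!\cdots\beta_h!}.
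\end{equation}
The sum runs over sets of $h$ distinct multi-indices of total degree $D_h$. We define
\begin{equation}
\gamma_h=3h+2D_h .
\end{equation}

\head{Result 1 (blockade law)} \emph{Fix $V$, $M$, $\bP$, $T/T_F\ge0$ and $N\ge1$. Put $h=N+\eta$ and $\gamma=\gamma_h-3\eta$. Let $I\subset(-\infty,\Sigma_N)$ be a closed interval, possibly unbounded below, with no $E_\nu$ at an endpoint. As $k_F\to0$,}
\begin{align}
W(I)&=\sum_{E_\nu\in I}W_\nu+O(k_F^{\gamma+3/2}),\label{law}\\
W_\nu&=\frac{\rho^{-\eta}}{N!\,h!}\int_{\bk_1\ldots\bk_h}n_{\bk_1}\cdots n_{\bk_h}\Big|\int d^{3N}x\,\psi_\nu^*(\bx)\Delta_h(\bk,\bx)\Big|^2=C_\nu k_F^{\gamma}.\label{Wnu}
\end{align}
\emph{For $\eta=1$ one sets $\bx_{N+1}=0$. The coefficient $C_\nu$ is independent of $k_F$.}

\medskip
The proof is in Appendix~\ref{AppB}. The difficulty is that $W_\nu$ is of high order in the density. It could be swamped by the many-body tails of stronger lines, or by processes in which recoil changes the atoms' angular momenta. Equation~\eqref{law} excludes both. Absorbing below $\Sigma_N$ requires creating $h$ holes. Their wave function is antisymmetric and smooth on the scale $k_F$, so it is small however the impurity moves.

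The exponents of $k_F$ are as follows, with the BEC law $\rho^N$ \cite{Schmidt16} for comparison.
\begin{center}
\begin{tabular}{l|ccccccccccc}
bound atoms $N$&1&2&3&4&5&6&7&8&9&10&11\\\hline
BEC&3&6&9&12&15&18&21&24&27&30&33\\
Fermi gas, mixture&3&8&13&18&25&32&39&46&53&60&69\\
Fermi gas, single component&5&10&15&22&29&36&43&50&57&66&75
\end{tabular}
\end{center}
In a mixture, the cost of one more atom jumps after $N=1,4,10,20,\ldots$, and $\gamma_N\simeq\frac32\,6^{1/3}N^{4/3}$ for large $N$. The number $\gamma_h/2$ is the ground-state energy of $h$ fermions in a unit harmonic trap. This counting is familiar from the operator-state correspondence \cite{Nishida}.

\head{Attainment of the exponents} The determinants in Eq.~\eqref{Delta} are linearly independent. Hence $C_\nu>0$ exactly when $\psi_\nu$ overlaps one of the polynomials $\det[\bx_j^{\beta_l}]$. For a mixture at $\bP=0$, this selects total angular momentum and parity $1^-$, $1^+$ and $0^-$ for $N=2,3,4$. Lines of other symmetry are weaker still. In this form the rotational blockade survives recoil. Appendix~\ref{AppC} constructs levels with $C_\nu>0$, so the exponents cannot be increased in general.

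\head{Pressure} For $h\le4$ only the monomials $1,k_x,k_y,k_z$ occur. Their Gram matrix with weight $n_\bk$ is ${\rm diag}(\rho,m\mathcal P,m\mathcal P,m\mathcal P)$, where $\mathcal P$ is the pressure. Integrating the products of determinants in Eq.~\eqref{Wnu} gives
\begin{equation}\label{pressure}
W_\nu=\frac{\rho^{1-\eta}(m\mathcal P)^{h-1}}{N!}\sum_{\{\beta\}}\Big|\int d^{3N}x\,\psi_\nu^*\det[\bx_j^{\beta_l}]\Big|^2,\qquad h\le4 .
\end{equation}
In a mixture the first four lines therefore scale as $\rho$, $\rho\mathcal P$, $\rho\mathcal P^2$ and $\rho\mathcal P^3$, with coefficients independent of temperature. This makes quantitative the pressure probe proposed in Ref.~\cite{Sous}.

As an example, take $M=\infty$ and $T=0$, and let $w_0,w_1$ be the nodeless reduced radial functions for $l=0,1$. Equation~\eqref{pressure} assigns a factor $\pi_0=4\pi\rho(\int rw_0\,dr)^2$ to the $s$ orbital. Each $p$ orbital gives $\pi_0(k_FR)^2/15$, where $R=\int r^2w_1\,dr/\int rw_0\,dr$ is close to the orbit radius. Relative to the BEC weights $\pi_0^N/N!$, the trimer, tetramer and pentamer are reduced by $\frac25(k_FR)^2$, $\frac2{25}(k_FR)^4$ and $\frac8{1125}(k_FR)^6$.

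\subsection{Compression at arbitrary density}

Introduce the static structure factor $\mathcal S(q)$ and the moments
\begin{equation}
\mathcal S(q)=1-\frac1\rho\int_\bk n_\bk n_{\bk+\bq},\qquad
\sigma_j^2=\rho\int_\bq q^{2j}\mathcal S(q)|V_q|^2,\qquad\sigma\equiv\sigma_0 .
\end{equation}
From here on we consider a mixture.

\head{Result 2 (compression)} \emph{For all $\rho$, $T$, $M$ and $\bP$ the following hold.}

\emph{(a) The spectrum has mean $\bar\omega$ and variance $\sigma^2$. An ideal BEC has the same mean and the strictly larger variance $\sigma_B^2=\rho\int d^3r\,V^2$.}

\emph{(b) Let $V\le0$ and replace $V$ by $\lambda V$. As $\lambda\to\infty$, the distribution of $\omega/\lambda$ converges to that of $X=\sum_iV(\br_i)$, with positions $\br_i$ drawn from the unperturbed gas. For every convex function $\varphi$,}
\begin{equation}\label{convex}
\langle\varphi(X)\rangle_{\rm Fermi}\le\langle\varphi(X)\rangle_{\rm BEC}.
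\end{equation}

Part (a) is a standard type of sum rule, and the link between width and density correlations was noted in Refs.~\cite{Camargo,Sous}. It is immediate here, since the kinetic and recoil terms annihilate $\Omega_0$:
\[
\hat L\Omega_0=\bar\omega\,\Omega_0+\hat K^\dagger[uVs]\Omega_0 .
\]
The last vector has squared norm $\sigma^2$. A BEC gives the same expression with $\mathcal S=1$. The inequality is strict because $\mathcal S\le1$, $\mathcal S<1$ near $q=0$, and $V_q$ is analytic.

Part (b) is proved in Appendix~\ref{AppD}. It justifies, for recoiling impurities, the quasistatic sampling of positions used for dense Bose gases \cite{Schlag}. Choosing $\varphi=\max(X-x,0)$ or $\max(x-X,0)$ shows that the mean excess beyond \emph{any} detuning $x$ is reduced, on either side of the line. In this limit, the two-sided suppression seen numerically in Ref.~\cite{Sous} is thus a general inequality.

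The dependence on density follows from (a). At $T=0$, $\mathcal S=3q/4k_F-q^3/16k_F^3$ for $q<2k_F$, and $\mathcal S=1$ beyond. At fixed $T/T_F>0$, $\mathcal S(q)\to\mathcal S(0)$ as $k_F\to\infty$. Dominated convergence gives, at high density,
\begin{equation}\label{width}
\frac{\sigma^2}{\sigma_B^2}\simeq\frac{3}{4k_F}\frac{\int_\bq q|V_q|^2}{\int_\bq|V_q|^2}\quad(T=0),\qquad\qquad
\frac{\sigma^2}{\sigma_B^2}\to\frac{k_BT}{\rho}\frac{\partial\rho}{\partial\mu}\quad(T/T_F>0),
\end{equation}
where $\mu$ is the chemical potential. In a warm gas the width measures the compressibility. At $T=0$ the variance is instead proportional to the area of the Fermi surface, and $\sigma\propto\rho^{1/3}$.

\section{Dense gas and the orthogonality catastrophe}\label{OC}

A static impurity has no quasiparticle peak, and its spectrum has a power-law edge \cite{Anderson,Nozieres}. In three dimensions recoil is expected to restore the peak \cite{Rosch}. We now show that increasing the density removes it again.

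The second cumulant of the linked-cluster expansion \cite{Mahan} is
\begin{equation}\label{theta}
\theta(t)=\int_{\bk,\bq}|V_q|^2n_\bk(1-n_{\bk+\bq})\frac{e^{-iEt}-1+iEt}{E^2},\qquad E=\epsilon_{\bk+\bq}-\epsilon_\bk .
\end{equation}
Keeping only this term treats particle-hole pairs as bosons \cite{Schotte}. Hoang and Pickl justified such a description for a mobile impurity in a box, where momentum transfers are discrete \cite{Hoang}. The following bound holds in infinite volume, which is needed for an edge, and at any temperature.

\head{Result 3 (line shape)} \emph{For all $\rho$, $T$, $M$, $\bP$ and $t\ge0$,}
\begin{equation}\label{bound}
\big|e^{i\bar\omega t}S(t)-e^{\theta(t)}\big|\le t(1+\sigma t)^3\Big[V_0+\frac{t(\sigma_2+2P\sigma_1)+2t^2\sigma_1^2}{2M}\Big].
\end{equation}
\emph{Now let $k_F\to\infty$ at fixed $V$, $M$ and $\bP$, and put $v_F=k_F/m$. At $T=0$, the distribution of $y=(\omega-\bar\omega)/v_F$ converges to the law with}
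\begin{equation}\label{shape}
\langle e^{-iy\tau}\rangle=\exp\int_0^\infty\frac{dw}{w}\,\alpha(w)\big(e^{-iw\tau}-1+iw\tau\big),\qquad
\alpha(w)=\frac{m^2}{8\pi^4}\int_w^\infty dq\,q|V_q|^2 .
\end{equation}
\emph{At fixed $T/T_F>0$, the distribution of $(\omega-\bar\omega)/\sigma$ converges to a unit Gaussian.}

\medskip
Appendix~\ref{AppE} proves this result and two consequences at $T=0$. First, the limiting spectrum vanishes below
\begin{equation}
y_0=-\frac{m^2}{4\pi^2}\int d^3r\,V^2,
\end{equation}
and its weight within a small distance $x$ of this edge is proportional to $x^{\alpha(0)}$. The separation between mean and edge is $v_F|y_0|=\frac12(\partial\rho/\partial\mu)\int d^3r\,V^2$, so it measures the zero-temperature compressibility. Second, the weight of any delta peak in $A(\omega)$ tends to zero as $\rho\to\infty$, for every $M$.

The mass drops out because the potential fixes the momentum transfer $q$. The recoil energy $q^2/2M$ then stays finite while the pair energy $v_Fq$ grows. By contrast, the mass-gap model \cite{Chen,Ramos} assigns a pair the recoil energy $(p^2+k^2)/2M\ge k_F^2/2M$ in place of $(\bp-\bk)^2/2M$. At high density this exceeds the entire linewidth. The omitted quartic term must therefore be kept if that model is carried over from contact interactions to this regime.

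\section{Conclusion}\label{Conc}

Neither the Pauli suppression of Rydberg molecules nor the compression of their spectrum requires a static center. At low density, recoil enters the leading line strengths only through the vacuum molecular wave functions. It leaves the variance unchanged at every density, and it disappears from the line shape in a dense gas.

\head{Experimental realization} A heavy impurity species is not needed. The case $\eta=1$, $M=m$ describes spin-polarized $^{87}$Sr \cite{Whalen,Kanungo}, including photon recoil. For small molecules, Eq.~\eqref{pressure} predicts dimer, trimer and tetramer weights per atom proportional to $\mathcal P$, $\mathcal P^2$ and $\mathcal P^3$. On cooling at fixed density, these should fall as $T$, $T^2$ and $T^3$ and then saturate at values set by the Fermi pressure. Rotational structure need not be resolved, since the window $I$ may contain many levels.

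\head{Outlook} Result 1 is asymptotic, and we have not evaluated its error constant. It does not replace numerical spectra at the densities of Ref.~\cite{Sous}, where $k_FR>1$, and it does not cover resonances above $\Sigma_N$. The limit in Result 3 needs $\sigma\gg V_0$, which is demanding for Rydberg potentials. It resolves energies only on the scale of the linewidth, so it is compatible with a small quasiparticle weight at any finite density. Determining that weight, and the recoil-induced widths of the resonances, remains open.

\appendix

\section{Deriving $\hat L$}\label{AppL}

In a finite volume, $\hat c_\bk$ and $\tilde c_\bk=u_\bk\hat b_\bk-s_\bk\hat a^\dagger_\bk$ are independent fermions. The state $\Omega_0$ reproduces all thermal averages of the $\hat c_\bk$, and
\[
\hat c^\dagger_\bk\hat c_\bk-\tilde c^\dagger_\bk\tilde c_\bk=\hat a^\dagger_\bk\hat a_\bk-\hat b^\dagger_\bk\hat b_\bk .
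\]
The kinetic energy $\tilde H_0$ of the $\tilde c_\bk$ commutes with $\hat H$ and $\hat H_0$. Moreover, $\hat H_0-\tilde H_0$ equals $P^2/2M$ on $|\bP\rangle\otimes\Omega_0$. Thus $S(t)$ is the average of $\exp[-i(\hat H-\tilde H_0-P^2/2M)t]$ in this state. Conjugation by $e^{i\hat{\bf R}\cdot\hat{\boldsymbol\Pi}}$ removes $\hat{\bf R}$ and replaces $\hat\bP$ by $\bP-\hat{\boldsymbol\Pi}$, which gives Eq.~\eqref{L}.

For $\eta=1$ the laser prepares $\int d^3r\,e^{i\bP\cdot\br}|\br\rangle\otimes\hat c(\br)\Omega_0$. The same transformation maps this to a multiple of $|\bP\rangle\otimes\Omega_1$.

The operator $Vs$ is trace class, because the local $L^2$ norms of $V$ and of $s$ are summable over unit cubes (the Birman-Solomjak criterion \cite{Simon}). A singular-value decomposition shows that $\|\hat K[\xi]\|$ is at most the trace norm of $\xi$. The pair terms in $\hat L$ are therefore bounded. The other terms conserve particle and hole numbers and are self-adjoint in each sector. Hence $\hat L$ is self-adjoint.

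We also need a bound in the Hilbert-Schmidt norm $\|\cdot\|_2$. Let $\Psi$ have $j$ particles. The Cauchy-Schwarz inequality gives $\|\hat K[\xi]\Psi\|\le\sqrt j\,\|\xi\|_2\|\Psi\|$. The commutator
\begin{equation}\label{comm}
\big[\hat K[v],\hat K^\dagger[\xi]\big]={\rm Tr}\,v^\dagger\xi-\hat N_a[\xi v^\dagger]-\hat N_b[v^\dagger\xi]
\end{equation}
is at most $\|\xi\|_2^2$ for $v=\xi$, so
\begin{equation}\label{pair}
\|\hat K^\dagger[\xi]\Psi\|\le\sqrt{j+1}\,\|\xi\|_2\|\Psi\| .
\end{equation}

\section{Proof of the blockade law}\label{AppB}

Put $\varepsilon=\sqrt\rho\propto k_F^{3/2}$. All constants below are independent of $k_F$ as $k_F\to0$.

\subsection{Decomposition}

Write $\hat L=\hat L_0+\hat B+\hat Z$, where $\hat B=\hat K^\dagger[Vs]$ and
\begin{equation}\label{Z}
\hat Z=\bar\omega+\hat K^\dagger[(u-1)Vs]+\hat K[uVs]+\hat N_a[uVu-V]-\hat N_b[sVs].
\end{equation}
We have $\|Vs\|_2=\varepsilon\|V\|_{L^2}$ and $0\le1-u\le s$. Hence $\hat B$ and each term of $\hat Z$ have norm $O(\varepsilon)$ on states with a bounded number of particles and holes.

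The operator $\hat L_0$ conserves the hole momenta $\bk=(\bk_1,\ldots,\bk_{j+\eta})$. On $j$ particles it acts as $H_j(\bk)$. This is the operator $H_j$ of Eq.~\eqref{HN}, with $\bP-\sum\bp_i$ replaced by $\bP+\sum\bk_i-\sum\bp_i$ and with $\sum\epsilon_{\bk_i}$ subtracted. Completing the square gives
\begin{equation}\label{boost}
H_j(\bk)=U_\bk H_jU_\bk^\dagger+\delta_j(\bk),\qquad
U_\bk=\exp\Big[\frac{im}{M+jm}\sum_i\bk_i\cdot\sum_l\bx_l\Big],
\end{equation}
where $\delta_j(\bk)=O(|\bk|)$ is a number.

We use two standard facts about few-body operators \cite{RS}. Let $\mathcal E_j$ be the bottom of the spectrum of $H_j$ at $\bP=0$. By the HVZ theorem, $\mathcal E_j$ is nonincreasing in $j$ and
\[
\Sigma_N=\mathcal E_{N-1}+\frac{P^2}{2(M+Nm)}-\frac{P^2}{2M}.
\]
In particular $H_j\ge\Sigma_N$ for all $j<N$. Second, the spectrum of $H_N$ below $\Sigma_N$ is discrete and its eigenfunctions decay exponentially.

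\subsection{Expansion of the spectral weight}

First let $I$ be bounded. Choose smooth functions $0\le f_-\le1_I\le f_+$ with compact support below $\Sigma_N$. Take both equal to one near each $E_\nu\in I$ and zero near the other $E_\nu$. It suffices to show that $\|f(\hat L)\Omega_\eta\|^2$ equals the right side of Eq.~\eqref{law} for $f=f_\pm$.

The Helffer-Sj\"ostrand formula \cite{Davies} states that
\begin{equation}
f(\hat L)=\int d\mu_f(z)\,(z-\hat L)^{-1},\qquad d\mu_f=-\pi^{-1}\bar\partial\tilde f\,d^2z .
\end{equation}
Here $\tilde f$ is a compactly supported extension of $f$ to the complex plane, with ${\rm Re}\,z\in{\rm supp}f$ on its support. The density of $\mu_f$ is $O(|{\rm Im}\,z|^c)$ for every $c$, so it absorbs any inverse power of ${\rm Im}\,z$. Functions analytic near ${\rm supp}\tilde f$ integrate to zero.

Fix a small $k_0>0$ with the following properties for all $|\bk_i|\le k_0$. The spectra of $H_j(\bk)$ for $j<N$, and the continuum of $H_N(\bk)$, lie a fixed distance above ${\rm supp}f$. In addition, $f(E_\nu+\delta_N)=f(E_\nu)$. This is possible by Eq.~\eqref{boost}.

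Let $\hat Y=\hat B+\hat Z$, and let a prime mean that $s_\bk$ is set to zero for $|\bk|>k_0$. At fixed $T/T_F$, $n_\bk$ is a function of $k/k_F$ with at most a Gaussian tail. Thus $\Omega_\eta-\Omega'_\eta$, and $\hat Y-\hat Y'$ on any fixed sector, are smaller than every power of $k_F$.

Choose an integer $J\ge\gamma/3+1$, so that $J>N$ and $\varepsilon^J=O(\varepsilon k_F^{\gamma/2})$. With $G=(z-\hat L_0)^{-1}$ and $\Psi_J=\sum_{l<J}G(\hat Y'G)^l\Omega'_\eta$, we have the identity
\begin{equation}\label{res}
(z-\hat L)^{-1}\Omega'_\eta=\Psi_J+(z-\hat L)^{-1}\big[(\hat Y'G)^J\Omega'_\eta+(\hat Y-\hat Y')\Psi_J\big].
\end{equation}
The second term contributes $O(\varepsilon^J)$ after integration against $\mu_f$.

We expand $\Psi_J$ into finitely many products of $G$, $\hat B'$ and the five terms of $\hat Z'$. A product that never reaches the $N$-particle sector is analytic near ${\rm supp}\tilde f$. Its contribution is exactly zero.

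\subsection{The Pauli estimate}

Consider a product with $r$ factors from $\hat Z'$. We claim that its wave function has the form
\begin{equation}\label{form}
\varepsilon^{r-\eta}F(\bk;\bx)\prod_is'_{\bk_i},\qquad
\|\partial_\bk^\beta F\|_{L^2(d\bx)}\le C_\beta|{\rm Im}\,z|^{-c_\beta}\quad\text{for all $\beta$ and }|\bk_i|\le k_0,
\end{equation}
with $F$ antisymmetric in the $\bk_i$. This holds for $\Omega'_\eta$, and each factor preserves it:
\begin{itemize}
\item $G$ applies $[z-H_j(\bk)]^{-1}$ to $F$. Its $\bk$ derivatives insert further resolvents and derivatives of $H_j(\bk)$. The latter are at most linear in the $\bp_i$, and hence bounded relative to $H_j(\bk)$.
\item $\hat B'$ multiplies $F$ by $V(\bx)e^{i\bk\cdot\bx}$ in new variables and antisymmetrizes. All $\bk$ derivatives of this factor are bounded in $L^2$.
\item $\hat K^\dagger[(u-1)Vs']$ does the same with $(u-1)Ve^{i\bk\cdot\bx}$. Its derivatives have $L^2$ norm at most $\varepsilon\|\bx^\beta V\|_{L^1}$.
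\item $\bar\omega$ and $\hat N_a[uVu-V]$ do not act on the holes and have norm $O(\varepsilon)$.
\item $\hat K[uVs']$ and $\hat N_b[s'Vs']$ integrate one hole momentum $\bk'$ with weight $(s'_{\bk'})^2$, which gives a factor at most $\varepsilon^2$. The first contracts a particle with $uVe^{i\bk'\cdot\bx}\in L^2$. The second inserts the smooth kernel $V_{|\bk'-\bk_i|}$.
\end{itemize}

In the $N$-particle sector there are $h$ holes. Every Taylor polynomial of $F$ at $\bk=0$ is antisymmetric, so those of degree below $D_h$ vanish. Taylor's theorem gives $\|F\|_{L^2(d\bx)}\le C|\bk|^{D_h}|{\rm Im}\,z|^{-c}$. By scaling, $\int|\bk|^{2D_h}\prod n_{\bk_i}\propto k_F^{\gamma_h}$. The state \eqref{form} therefore has norm at most
\begin{equation}
C\,\varepsilon^rk_F^{\gamma/2}\,|{\rm Im}\,z|^{-c}.
\end{equation}
Apply this bound at the step where a product first reaches $N$ particles. Each earlier factor of $\hat Z'$ costs an extra $\varepsilon$, and so does each later factor of $\hat B'$ or $\hat Z'$. Only one product avoids this cost:
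\begin{equation}\label{lead}
f(\hat L)\Omega_\eta=\int d\mu_f\,G(\hat B'G)^N\Omega'_\eta+O(\varepsilon k_F^{\gamma/2}).
\end{equation}

\subsection{The leading term}

Fix $\bk$ and put $e_\bk=\prod_{i\le N}e^{i\bk_i\cdot\bx_i}$. For $Q\subset[N]=\{1,\ldots,N\}$, let $H^Q$ be $H_N(\bk)$ with only the potentials $V(\bx_i)$, $i\in Q$, retained. Without imposing antisymmetry, define recursively
\begin{equation}\label{hier}
(z-H^\emptyset)\phi_\emptyset=e_\bk,\qquad(z-H^Q)\phi_Q=\sum_{i\in Q}V(\bx_i)\,\phi_{Q\setminus i}.
\end{equation}
The function $\phi_Q$ is square integrable in the variables of $Q$, and is the plane wave $e^{i\bk_i\cdot\bx_i}$ in each other variable. Since $\bp_i=\bk_i$ for those spectators, $H^Q$ acts as $H_{|Q|}$ at the remaining hole momenta.

Thus $\phi_{[N]}$ sums the $N!$ orders in which the pairs can be created. The kernel of $G(\hat B'G)^N\Omega'_\eta$, multiplying $\prod\hat a^\dagger(\bx_i)\prod\hat b^\dagger_{\bk_i}\Omega_0$, is $\pm\varepsilon^{-\eta}\phi_{[N]}\prod s'_{\bk_i}/N!$.

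When Eq.~\eqref{hier} is summed over $Q$, the source terms supply the missing potentials:
\begin{equation}\label{tele}
[z-H_N(\bk)]\sum_Q\phi_Q=e_\bk .
\end{equation}
Let $\mathcal A$ antisymmetrize the $\bx_i$. Only $\mathcal A\phi_{[N]}$ contributes to the state. For $Q\ne[N]$, induction on $|Q|$ shows that the part of $\phi_Q$ antisymmetric within $Q$ is analytic near ${\rm supp}\tilde f$. By Eq.~\eqref{hier}, $\mathcal A\phi_{[N]}$ is then analytic there apart from poles along the bound states $U_\bk\psi_\nu$.

Exponential decay allows us to pair these states with Eq.~\eqref{tele}, which gives
\[
\langle U_\bk\psi_\nu|\phi_{[N]}\rangle=\frac{\langle U_\bk\psi_\nu|e_\bk\rangle}{z-E_\nu-\delta_N(\bk)}+\text{analytic terms}.
\]
Consequently
\[
\int d\mu_f\,\mathcal A\phi_{[N]}=\sum_{E_\nu\in I}U_\bk\psi_\nu\,\langle U_\bk\psi_\nu|e_\bk\rangle .
\]
The operator $U_\bk$ is symmetric in the hole momenta. Antisymmetrizing them therefore replaces $e_\bk$ by $\det[e^{i\bk_i\cdot\bx_j}]/h!$, with $\bx_{N+1}=0$ if $\eta=1$. The squared norm of a state is $N!\,h!$ times that of its antisymmetrized kernel. For the leading term in Eq.~\eqref{lead} it equals
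\begin{equation}\label{golden}
\sum_{E_\nu\in I}\frac{\rho^{-\eta}}{N!\,h!}\int_{|\bk_i|\le k_0}\prod_in_{\bk_i}\,\big|\langle U_\bk\psi_\nu|\det[e^{i\bk_i\cdot\bx_j}]\rangle\big|^2 .
\end{equation}
The overlap is smooth in $\bk$, and $U_\bk=1$ at $\bk=0$. Its lowest Taylor term is therefore $i^{D_h}\langle\psi_\nu|\Delta_h\rangle$. The interference with the next term is odd in $\bk$ and integrates to zero. Hence Eq.~\eqref{golden} equals $\sum W_\nu+O(k_F^{\gamma+2})$. Together with Eq.~\eqref{lead}, this proves Eq.~\eqref{law} for bounded $I$.

\subsection{Unbounded windows}

Choose $E_*$ below the spectra of all $H_j(\bk)$ with $j\le J$ and $|\bk_i|\le k_0$. Use Eq.~\eqref{res} with translates $f_\ell$ of a fixed bump function, centered at $E_*-\ell$ for integers $\ell\ge2$. Take the bump equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

Now all of $\Psi_J$ is analytic. Each $G$ is $O(1/\ell)$, so $\|f_\ell(\hat L)\Omega'_\eta\|\le C\varepsilon^J/\ell$. Summing the squares bounds the weight below $E_*-2$ by $O(\varepsilon^{2J})$. This completes the proof.

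\section{Levels that attain the exponents}\label{AppC}

Take $M=\infty$ and $\eta=0$. The functions $r^{2j+l}Y_{lm}$ form a homogeneous basis of the polynomials. Choose $N$ of them with the lowest degrees, so that their determinant has degree $D_N$. Fill the orbitals $w_{jl}(r)Y_{lm}/r$ with the same labels, where $j$ counts radial nodes. Assume that these orbitals are bound and that the resulting level lies below $\Sigma_N$.

The overlap of the two determinants factorizes over the channels $(l,m)$. A channel with $g$ atoms contributes
\[
\det\Big[\int dr\,w_{jl}\,r^{2j'+l+1}\Big]_{j,j'<g}=\int_{0<r_1<\cdots<r_g}d^gr\,\det[w_{jl}(r_i)]\,\det[r_i^{2j'+l+1}].
\]
The first determinant on the right is the ground state of $g$ fermions on a half-line, and has one sign in the ordered region. The second is a positive multiple of a Vandermonde determinant in the $r_i^2$. Thus $C_\nu>0$. For $\eta=1$, choose $N+1$ polynomials, drop the constant, and pair the remaining $s$-wave polynomials with the lowest $s$ orbitals. The same argument applies.

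For $\eta=0$ and $N\le9$, the assumption holds whenever the nodeless $s$, $p$ and $d$ shells are the lowest bound shells, as in Ref.~\cite{Sous}. For any given $N$ and either $\eta$, it holds in a sufficiently deep well.

Finally, $H_N$ is an analytic family in $1/M$ with fixed domain. This remains true after conjugation with a weak exponential weight \cite{RS}. The sum of $C_\nu$ over the levels emerging from the chosen static level is therefore analytic in $1/M$ while that group stays isolated. It is positive for all sufficiently large $M$, and can vanish only at isolated masses in that range.

\section{Deep potentials and convex order}\label{AppD}

For the potential $\lambda V$ we have $\hat L/\lambda=\hat V+\hat T/\lambda$, where $\hat T$ contains the kinetic and recoil terms. Vectors $\Psi$ with finitely many excitations and bounded momenta form a core for $\hat V$. For such vectors,
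\[
\|(z-\hat L/\lambda)^{-1}(z-\hat V)\Psi-\Psi\|\le\frac{\|\hat T\Psi\|}{\lambda|{\rm Im}\,z|}\to0 .
\]
The resolvents thus converge strongly, and the spectral measures converge to that of $\hat V=\int d^3r\,V\hat c^\dagger\hat c$. This is the law of $X$. The same argument applies to an ideal BEC.

The positions form a determinantal point process for fermions, and a Poisson process of the same density for the BEC. Related comparisons of these processes appear in Refs.~\cite{BY,Last}. We use three published facts.
\begin{enumerate}
\item A determinantal process whose kernel is a locally trace-class positive contraction is negatively associated. That is, increasing functions of disjoint regions have nonpositive covariance \cite{Lyons}.
\item For negatively associated variables $X_i$ and convex $\varphi$, $\langle\varphi(\sum X_i)\rangle\le\langle\varphi(\sum X_i^*)\rangle$. Here the $X_i^*$ are independent and have the same marginals as the $X_i$ \cite{Shao}.
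\item The number of points of such a process in a bounded region is distributed as a sum of independent Bernoulli variables \cite{HKPV}.
\end{enumerate}
Let $V$ first be a step function with values $v_i\le0$ on finitely many bounded cells, with occupation numbers $N_i$. The variables $v_iN_i$ are negatively associated, since all $v_i$ have the same sign. Facts 2 and 3 then bound $\langle\varphi(X)\rangle$ by its value for a weighted sum of independent Bernoulli variables.

Replace these one at a time by Poisson variables of equal mean. This cannot lower the average, because on the nonnegative integers a convex function lies above the line through its values at $0$ and $1$. The result is the BEC average.

Approximating a general $V$ in $L^1$ makes $X$ converge in mean for both gases. This proves Eq.~\eqref{convex} for Lipschitz convex $\varphi$. Every convex $\varphi$ is an increasing limit of such functions.

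\section{Error bound and high-density limit}\label{AppE}

\subsection{Proof of Eq.~\eqref{bound}}

Put $v=uVs$, so that $\|v\|_2=\sigma$ and $\|v\|\le V_0$. With $E=\epsilon_\bp-\epsilon_\bk$ and $\bq=\bp-\bk$, define
\[
\chi(t)=e^{\theta(t)}e^{\hat K^\dagger[\xi]}\Omega_0,\qquad\xi_{\bp\bk}=v_{\bp\bk}\frac{e^{-iEt}-1}{E}.
\]
Then $i\dot\xi=E\xi+v$, $i\dot\theta={\rm Tr}\,v^\dagger\xi$ and $|\xi_{\bp\bk}|\le t|v_{\bp\bk}|$. Also $2\,{\rm Re}\,\theta=-\bar n$, where $\bar n=\|\xi\|_2^2\le\sigma^2t^2$.

Pair creation operators commute with each other. Using Eq.~\eqref{comm} we obtain
\begin{align*}
\hat K[v]\chi&=\big({\rm Tr}\,v^\dagger\xi-\hat K^\dagger[\xi v^\dagger\xi]\big)\chi,&
\hat N_a[O]\chi&=\hat K^\dagger[O\xi]\chi,\qquad\hat N_b[O]\chi=\hat K^\dagger[\xi O]\chi,\\
\hat{\boldsymbol\Pi}^2\chi&=\Big(\hat K^\dagger[q^2\xi]+\sum_{i=1}^3\hat K^\dagger[q_i\xi]^2\Big)\chi,&
\hat{\boldsymbol\Pi}\chi&=\hat K^\dagger[\bq\xi]\chi .
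\end{align*}
The defect in the Schr\"odinger equation is therefore exactly
\begin{gather}
(\hat L-\bar\omega-i\partial_t)\chi=\Big(\hat K^\dagger[\zeta]+\frac1{2M}\sum_i\hat K^\dagger[q_i\xi]^2\Big)\chi,\label{defect}\\
\zeta=uVu\,\xi-\xi\,sVs-\xi v^\dagger\xi+\frac{q^2-2\bP\cdot\bq}{2M}\,\xi .\nonumber
\end{gather}
The kernels obey
\[
\|\zeta\|_2\le V_0(2\sigma t+\sigma^2t^2)+\frac{t(\sigma_2+2P\sigma_1)}{2M},\qquad\sum_i\|q_i\xi\|_2^2\le\sigma_1^2t^2 .
\]
Sectors with different pair numbers are orthogonal. For any Hilbert-Schmidt kernel $\kappa$, Eq.~\eqref{pair} thus gives
\[
\|\hat K^\dagger[\kappa]^j\chi\|^2\le\|\kappa\|_2^{2j}\,e^{-\bar n}\sum_{l\ge0}\frac{(l+j)!}{(l!)^2}\,\bar n^l .
\]
The factor multiplying $\|\kappa\|_2^{2j}$ is $1+\bar n\le(1+\sigma t)^2$ for $j=1$, and $2+4\bar n+\bar n^2\le4(1+\sigma t)^4$ for $j=2$. Since $E\xi$ and $q^2\xi$ are Hilbert-Schmidt, these bounds also place $\chi$ in the domain of $\hat L$.

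The norm of Eq.~\eqref{defect} is thus at most $(1+\sigma t)^3$ times the square bracket in Eq.~\eqref{bound}, and this bound increases with $t$. By Duhamel's formula, its time integral bounds $\|e^{-i(\hat L-\bar\omega)t}\Omega_0-\chi(t)\|$. Projecting on $\Omega_0$ proves Eq.~\eqref{bound}.

\subsection{Limiting line shapes}

At $T=0$, $\mathcal S(q)\le\min(1,3q/4k_F)$. Hence $\sigma,\sigma_1=O(k_F)$ and $\sigma_2=O(k_F^{3/2})$. At $t=\tau/v_F$, the right side of Eq.~\eqref{bound} is $O(k_F^{-1/2})$.

Let $g(w)=(e^{-iw\tau}-1+iw\tau)/w^2$, so that $|g|\le\tau^2/2$. For fixed $\bq$ and $k_F\to\infty$, the allowed momenta $\bk$ in Eq.~\eqref{theta} form a layer under the Fermi surface. Its local thickness tends to $w=\bq\cdot\bk/k>0$, and $E/v_F\to w$ within it. Thus
\[
\frac1{v_F^2}\int_\bk n_\bk(1-n_{\bk+\bq})\,g(E/v_F)\to\frac{m^2}{4\pi^2q}\int_0^qdw\,w\,g(w).
\]
The left side is bounded by a constant times $q$, so we may integrate the limit against $|V_q|^2$. This gives Eq.~\eqref{shape}, and L\'evy's continuity theorem gives convergence of the distributions.

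Equation~\eqref{shape} describes $y=y_0+Y$, where $Y\ge0$ is a sum of Poisson jumps with intensity $\alpha(w)\,dw/w$. By Parseval's identity, $y_0=-\int_0^\infty\alpha\,dw=-(m^2/4\pi^2)\int d^3r\,V^2$. Since $\alpha(w)=\alpha(0)+O(w^2)$,
\[
\langle e^{-\lambda Y}\rangle=\exp\Big[-\int_0^\infty\frac{dw}{w}\,\alpha(w)(1-e^{-\lambda w})\Big]\sim C\lambda^{-\alpha(0)}\qquad(\lambda\to\infty).
\]
Karamata's Tauberian theorem gives ${\rm Prob}(Y<x)\sim Cx^{\alpha(0)}/\Gamma(1+\alpha(0))$ as $x\to0$.

The modulus of Eq.~\eqref{shape} tends to zero as $\tau\to\infty$, so the limiting law has no atoms. Convergence to a continuous distribution function is uniform. The weight of the largest delta peak in $A(\omega)$ therefore tends to zero.

At fixed $T/T_F>0$, all three of $\sigma,\sigma_1,\sigma_2$ grow as $k_F^{3/2}$. At $t=\tau/\sigma$ the error in Eq.~\eqref{bound} is $O(k_F^{-3/2})$. For fixed $\bq$ and $\bk/k_F$ we have $Et\to0$, and dominated convergence gives $\theta\to-\tau^2/2$. This is the Gaussian limit.

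\end{document}
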